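\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ka}{\varkappa}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Nonadapted unitary evolution]{Nonadapted quantum stochastic evolution
and the exact threshold of unitarity in Fock scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum stochastic (QS) evolution equation with a nonadapted,
nonstationary and possibly unbounded generator $(S,L,H)$ is solved in Fock
space without a kernel representation. Existence, uniqueness and isometry or
unitarity are proved under commutator bounds involving two weights
$\mu(n),\nu(n)\ge\sqrt{n+1}$ of the particle number, and the relation
$\nu=O(\mu)$ between the weights is shown to be necessary and sufficient. In
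particular, for bounded $L$ and $S=I$, boundedness of $[\mu(N),L]$ guarantees
a unitary evolution if and only if $\liminf\mu(n)/n>0$. For adapted $L$ and
concave $\mu$ the exact condition is found to be
$\sum(\mu(n+1)-\mu(n))^2=\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Hudson and Parthasarathy [1] constructed the unitary QS evolution whose
scattering, coupling and energy operators $S,L,H$ are bounded and act on the
system alone. If these operators act also on the past of the field, the
evolution has memory, and if they act on its future, it is nonadapted.
Belavkin [2] formulated the evolution equation in this generality. For
generators given by relatively bounded kernels he reduced it to a recurrence,
solved the recurrence by chronological products, and derived isometry or
unitarity of the solution from pseudoisometry or pseudounitarity of the
generator [2, Theorem 3]. This conclusion presupposes that the product kernel
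represents an operator, and the estimate which ensures it is obtained in
[2, Corollary 3] for generators acting trivially on the Fock space.

The later accounts [3--5] also work with kernels. Nonadapted integrals and
their domains were studied further by Lindsay [6] and by Attal and
Lindsay [7]. The white noise equations of Chung, Ji and Obata [8] admit very
singular coefficients, but multiply them in the Wick sense, which gives a
different equation in the nonadapted case. The unitarity criteria of Fagnola
and Wills [9] concern unbounded operators of the system. We know of no earlier
general existence theorem for a unitary evolution with anticipating
coefficients.

Here we prove such a theorem (Theorem 2). It needs no kernels and allows
unbounded $L$ and $H$. Its simplest case says that for $S=I$ the evolution
exists and is unitary whenever $H$, $L$ and the commutator of $L$ with the
number operator $N$ are bounded. Nothing is assumed in this case about the way
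in which $L$ mixes past and future.

One would like pseudounitarity of a bounded generator to suffice by itself.
We show that it does not, and that the relation between the two weights in
Theorem 2 cannot be relaxed by any unbounded factor (Theorem 3). The constant
in its condition on $S$ is also optimal. A Weyl operator provides a generator
in the class of [2] for which the presupposition mentioned above fails.
Finally we find the exact threshold for adapted generators (Theorem 4). On the
scale of commutators $[N^\alpha,L]$ the thresholds are $\alpha=1$ without
adaptedness and $\alpha=1/2$ with it. We do not claim that the growth
conditions on $H$ and on the commutator of $S$ are optimal.

Several of the ideas come from elsewhere. One-sided traces of the Malliavin
derivative were used by Nualart and Pardoux [10], and the reading of a
Markovian QS equation as a boundary condition is due to Chebotarev [11] and
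Gregoratti [12]. Our conservation law follows the commutator method of DiPerna
and Lions [13], and our a priori estimate is a positive commutator argument in
the manner of Kato [14]. Tsirelson [15] discovered that a bounded adapted
drift can define a noninvertible transformation, and the example in Theorem 4
borrows his cascade of intervals accumulating at zero.

\section{Nonadapted QS equations and the conservation law}

Let $\mathcal H$ and $\mathcal E$ be separable Hilbert spaces, let
$\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R_+;\mathcal E)$,
and put $\G=\mathcal H\otimes\mathcal F$, $\G'=\G\otimes\mathcal E$. A spatial
variable of the field can be absorbed in $\mathcal E$. As in [2], vectors are
square integrable functions of finite subsets $\ka\subset\mathbb R_+$, the
point derivative is $[\dot a(t)](\ka)=a(\ka\sqcup t)$, and
\begin{equation}\label{sum}
\int\sum_{s\in\ka}f(s,\ka\setminus s)\,\dd\ka=\iint f(s,\ka)\,\dd s\,\dd\ka .
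\end{equation}
The operator $N$ multiplies by $|\ka|$ in $\G$ and by $|\ka|+1$ in $\G'$. The
operator $R=R_t$ multiplies by $|\ka\cap[t,\infty)|$ in both spaces. Thus
$R\le N$ in $\G$ and $R+1\le N$ in $\G'$. We call the eigenspaces
$\G_n,\G'_n$ of $N$ sectors, and put $P_J=1(N\le J)$. We fix an arbitrary
$T<\infty$, and $L^p$ refers to $[0,T]$.

The evolution equation (3.4) of [2], with a general pseudoisometric generator,
is
\begin{equation}\label{qs}
\dd U=\dd\Lambda((\mathbf S-\mathbf I)\mathbf U),\qquad
\mathbf S=\begin{bmatrix}I&-L^*S&-\ii H-\frac12L^*L\\0&S&L\\0&0&I\end{bmatrix}.
\end{equation}
Here $S(t)$ is an isometry of $\G'$, $L(t)$ acts from $\G$ to $\G'$, $H(t)$ is
symmetric in $\G$, and $\mathbf U(t)$ is the triangular matrix of point
derivatives of $U^t$. Apply \eqref{qs} to a vector $a$ and put $\psi_t=U^ta$.
The derivatives of $U^t$ then enter only through the sum
$v_t=U^0_+(t)a+U^0_0(t)\dot a(t)$, which is $\psi_t(\cdot\sqcup t)$. By the
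definition (1.2) of the QS integrals in [2], the equation becomes
\begin{gather}
\psi_t(\ka)=\psi_0(\ka)+\int_0^tk_s(\ka)\,\dd s
+\sum_{s\in\ka,\,s<t}(w_s-v_s)(\ka\setminus s),\label{p1}\\
v_s(\ka\setminus s)=\psi_s(\ka)\qquad(s\in\ka,\ s<T),\label{p2}\\
w=Sv+L\psi,\qquad k=-\ii H\psi-L^*(Sv+\tfrac12L\psi).\label{eq}
\end{gather}
This form needs no kernels, and we adopt it as the meaning of \eqref{qs}.

A \emph{path} is a collection $(\psi,v,w,k)$, given sector by sector, whose
components satisfy $\psi_0\in\G_n$, $v,w\in L^2(\G'_n)$, $k\in L^1(\G_n)$, and
for which \eqref{p1}, \eqref{p2} hold for almost all $\ka$. In \eqref{p2} we
use the left continuous version \eqref{p1} of $\psi$. So $v$ and $w$ are the
values of $\psi_t(\ka)$ just before and just after $t$ passes a point of
$\ka$.

Let $\mathcal W_J$ consist of the paths supported in $N\le J$, with the norm
$\|\psi_0\|+\|v\|_2+\|w\|_2+\|k\|_1$. By \eqref{sum} and \eqref{p1},
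\begin{equation}\label{max}
\Big(\int\sup_t\|\psi_t(\ka)\|^2\dd\ka\Big)^{1/2}
\le\|\psi_0\|+\|k\|_1+\sqrt J\,\|w-v\|_2 .
\end{equation}
The right side of \eqref{p2} has $L^2$-norm at most $\sqrt J$ times this
quantity. Hence \eqref{p2} is a closed linear condition, $\mathcal W_J$ is a
Banach space, and $\psi_t$ is a bounded linear function of the path. By
dominated convergence each sector of $\psi_t$ is continuous in $t$.

The data $(\psi_0,w,k)$ can be prescribed freely and determine a path in
$\mathcal W_J$. Namely,
$\psi_t(\ka)=w_s(\ka\setminus s)+\int_s^tk_r(\ka)\dd r$, where $s$ is the last
point of $\ka$ before $t$, and $\psi_t(\ka)=\psi_0(\ka)+\int_0^tk_r(\ka)\dd r$
if there is no such point. This gives \eqref{max} with $w$ in place of $w-v$,
so \eqref{p2} defines $v\in L^2$. The same is true of the terminal data
$(\psi_T,v,k)$.

For a real function $g$ write $g=g(N,R_t)$ and $g^+=g(N,R_t+1)$. In each
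sector a path satisfies the It\^o formula
\begin{equation}\label{ito}
\frac{\dd}{\dd t}\langle\psi|g\psi\rangle
=2\re\langle g\psi|k\rangle+\langle w|gw\rangle-\langle v|g^+v\rangle
\end{equation}
in integrated form. To see this, fix $\ka$. The function
$g(|\ka|,R_t(\ka))\|\psi_t(\ka)\|^2$ of $t$ is absolutely continuous between
the points of $\ka$, and its jump at $s\in\ka$ is
$(g\|w_s\|^2-g^+\|v_s\|^2)(\ka\setminus s)$. Now integrate over $\ka$, using
\eqref{sum} and \eqref{max}. If for some $u$
\begin{equation}\label{open}
w=u+L\psi,\qquad k=-\ii H\psi-L^*y,\qquad y=(u+w)/2,
\end{equation}
then $\langle w|gw\rangle-\langle u|gu\rangle=2\re\langle y|gL\psi\rangle$.
Thus, whenever the pairings converge, \eqref{ito} takes the form
\begin{equation}\label{bal}
\frac{\dd}{\dd t}\langle\psi|g\psi\rangle
=\langle\psi|\ii[H,g]\psi\rangle+2\re\langle y|[g,L]\psi\rangle
+\langle u|gu\rangle-\langle v|g^+v\rangle .
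\end{equation}
Equation \eqref{eq} is \eqref{open} with $u=Sv$.

By a \emph{weight} we mean any sequence $\mu(n)\ge\sqrt{n+1}$. Put $M=\mu(N)$,
and let $\G[p]$, $\G'[p]$ be the Hilbert scales with norms $\|M^p\cdot\|$.
Unbounded coefficients are understood as matrices of bounded blocks between
sectors, as in [16], and all coefficients are strongly measurable in $t$.
Products and commutators with functions of $N$ and $R$ are taken blockwise. A
finite norm means that the matrix is that of a bounded operator. Our first
group of conditions is that $H=H_0+H_1$ with symmetric $H_0,H_1$, and
\begin{equation}\tag{A}
\begin{gathered}
\|[M^2,S]\|\in L^\infty,\qquad\|M^{-1}L\|+\|[M,L]\|\in L^2,\\
\|H_0\|+\|M^{-2}H_1\|+\|M^{-1}[M^2,H_1]M^{-1}\|\in L^1 .
\end{gathered}
\end{equation}
Under (A) the operator $S$ is bounded in $\G'[\pm2]$, and by interpolation in
$\G'[\pm1]$, uniformly in $t$. The identities
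\[
LM^{-1}=M^{-1}L+M^{-1}[M,L]M^{-1},\qquad MLM^{-2}=LM^{-1}+[M,L]M^{-2}
\]
show that $L:\G[p]\to\G'[p-1]$ for $p=0,1,2$, with norms in $L^2$. In
particular $L^*:\G'[-1]\to\G[-2]$. We call a path a \emph{solution} if
$\sup_t\|\psi_t\|<\infty$, $v\in L^2(\G'[-1])$, and \eqref{eq} holds for
almost all $t$. Then $w,y\in L^2(\G'[-1])$ and $k\in L^1(\G[-2])$.

\begin{theorem}
Under \textup{(A)} every solution is norm continuous and satisfies
$\|\psi_t\|=\|\psi_0\|$. In particular, it is determined by its value at any
one time.
\end{theorem}

\begin{proof}
Take $g=g^+=G=(I+\ve M^2)^{-1}$, which raises the index of the scale by two.
The formulas \eqref{ito} can be summed absolutely over the sectors, and all
pairings in \eqref{bal} converge. By continuity
$\langle Sv|SGv\rangle=\langle v|Gv\rangle$ on $\G'[-1]$, so
\[
\frac{\dd}{\dd t}\langle\psi|G\psi\rangle
=\langle\psi|\ii[H,G]\psi\rangle+2\re\langle y|[G,L]\psi\rangle
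+\langle Sv|[G,S]v\rangle .
\]
Put $D=\sqrt\ve MG$. From $[G,X]=-\ve G[M^2,X]G$ we get
\begin{gather*}
M[G,S]M=-D[M^2,S]D,\qquad [G,H_1]=-DM^{-1}[M^2,H_1]M^{-1}D,\\
M[G,L]=-(I-G)[M,L]G-D[M,L]D .
\end{gather*}
The contractions $D$ and $I-G$ tend strongly to zero as $\ve\to0$. Hence so do
these three operators and $[G,H_0]$, and their norms are dominated by the
functions in (A). Since $M^{-1}v$, $M^{-1}Sv$ and $M^{-1}y$ belong to $L^2$,
dominated convergence gives $\|\psi_t\|=\|\psi_0\|$. Together with continuity
in each sector this implies norm continuity.
\end{proof}

\section{A nonadapted QS evolution without kernels}

To construct a solution we must bound the flux $\|v_t\|^2$ of particles through
the present instant. The norm of $\psi$ does not do this, because an
anticipating generator can keep returning particles to the future. Let $\nu$
be a second weight, and put
\[
\rho=\mu(N)\nu(N),\qquad Q=R/\nu(N),\qquad F=R/\rho .
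\]
Then $0\le F\le I$ in $\G$, and $F^+=F+\rho^{-1}\le I$ in $\G'$. Our second
group of conditions is that, for a constant $\theta<1$,
\begin{equation}\tag{B}
S^*FS\le F+\theta\rho^{-1},\qquad\|[Q,L]\|\in L^2,\qquad\|[F,H_1]\|\in L^1 .
\end{equation}
If $S$ commutes with $N$, the first condition reads $S^*RS\le R+\theta$. It
says that a passing particle sends on average fewer than one particle into the
future. It holds with $\theta=0$ for Markovian $S$, and for multiplication by
any isometry-valued function $S(t,\ka)$ of the whole configuration.

\begin{theorem}
Let $\mu,\nu$ be weights with $\nu=O(\mu)$, and let the generator satisfy
\textup{(A)} and \textup{(B)}. Then for every $a\in\G$ there is exactly one
solution $\psi_t=U^ta$ with $\psi_0=a$. The operators $U^t$ form a strongly
continuous family of isometries, and
\begin{equation}\label{flux}
\int_0^T\|\rho^{-1/2}v_t\|^2\dd t\le C\|a\|^2,
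\end{equation}
where $C$ depends only on $\theta$, $\sup\nu/\mu$ and the norms in
\textup{(A)}, \textup{(B)}. If $S(t)$ is unitary for almost all $t$, then
every $U^t$ is unitary.
\end{theorem}

\begin{proof}
We first solve a truncated and damped problem. Fix $J\ge2$ and put $P=P_J$,
$r=1-1/J$, $L_J=PLP$, $H_J=PHP$. We seek a path in $\mathcal W_J$ satisfying
\eqref{open} for $L_J,H_J$, together with one of the conditions
\begin{align}
u&=rPSv,&\psi_0&=Pa,\label{fw}\\
v&=rPS^*u,&\psi_T&=Pa.\label{bw}
\end{align}
The backward problem \eqref{bw} is considered only for unitary $S$.

For $0\le\lambda\le1$ and any path in $\mathcal W_J$ define
$u=w-\lambda L_J\psi$, $y=(u+w)/2$ and
\[
f=u-\lambda rPSv,\qquad h=k+\lambda(\ii H_J\psi+L_J^*y).
\]
The map $\mathcal A_\lambda$ sending the path to
$(\psi_0,f,h)\in P\G\times L^2(P\G')\times L^1(P\G)$ is bounded and norm
continuous in $\lambda$. We saw in Section 2 that $\mathcal A_0$ is
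invertible. Formula \eqref{ito} with $g=1$ and convexity give
\[
\frac{\dd}{\dd t}\|\psi\|^2=\|u\|^2-\|v\|^2+2\re\langle\psi|h\rangle,\qquad
\|u\|^2\le r\|v\|^2+\frac{\|f\|^2}{1-r}.
\]
Hence $\sup\|\psi_t\|+\|v\|_2$, and then the whole norm of the path, is at
most $C_J(\|\psi_0\|+\|f\|_2+\|h\|_1)$, uniformly in $\lambda$. By the method
of continuity $\mathcal A_1$ is invertible, which solves \eqref{fw}. For
\eqref{bw} use $f=v-\lambda rPS^*u$ and the data $(\psi_T,f,h)$, and exchange
$u$ and $v$ in the inequality. In both problems $\|\psi_t\|\le\|a\|$.

Next we obtain an estimate independent of $J$. Put $x=v$ in the forward
problem and $x=S^*u$ in the backward one. Then $u=rPSx$ or $u=Sx$,
respectively. Since $F\ge0$ commutes with $P$, condition (B) gives in both
cases
\[
\langle u|Fu\rangle\le\langle Sx|FSx\rangle
\le\langle x|F^+x\rangle-(1-\theta)\|\rho^{-1/2}x\|^2 .
\]
The difference $\langle x|F^+x\rangle-\langle v|F^+v\rangle$ vanishes in the
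forward problem. In the backward problem $v=rPx$, so it is at most
$\|u\|^2-\|v\|^2=\frac{\dd}{\dd t}\|\psi\|^2$, whose integral is at most
$\|a\|^2$. Furthermore
\[
M[F,L]=[Q,L]-[M,L]F,
\]
so $c(t)=\|M[F,L]\|$ belongs to $L^2$. Integrating \eqref{bal} with $g=F$, we
obtain
\[
(1-\theta)\int_0^T\|\rho^{-1/2}x\|^2\dd t
\le\Big(2+\int_0^T\|[F,H]\|\dd t\Big)\|a\|^2
+2\|a\|\int_0^Tc\,\|M^{-1}y\|\dd t .
\]
Here
\[
\|M^{-1}y\|\le\|M^{-1}SM\|\,\|M^{-1}x\|+\tfrac12\|M^{-1}L\|\,\|a\|,\qquad
M^{-2}\le(\sup\nu/\mu)\,\rho^{-1}.
\]
The Schwarz inequality now gives $\int_0^T\|\rho^{-1/2}x\|^2\dd t\le C\|a\|^2$
with $C$ as in the statement.

Finally let $J\to\infty$. Along a subsequence $\psi^J_0$ converges weakly,
$\psi^J\to\psi$ weakly$^*$ in $L^\infty(\G)$, and $x^J\to v$ weakly in
$L^2(\G'[-1])$. Since $rP\to I$ strongly, in both problems $v^J\to v$ and
$u^J\to Sv$ weakly in the last space. For $\phi\in L^2(\G'[1])$ we have
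$L^*P_J\phi\to L^*\phi$ in $L^1(\G)$. Therefore $w^J\to Sv+L\psi$ and
$y^J\to y=Sv+\frac12L\psi$ weakly in $L^2(\G'[-1])$. For
$\phi\in L^\infty(\G[2])$ we have $HP_J\phi\to H\phi$ in $L^1(\G)$ and
$LP_J\phi\to L\phi$ in $L^2(\G'[1])$. Therefore $k^J\to-\ii H\psi-L^*y$ weakly
in $L^1(\G[-2])$.

In each sector the paths form a closed, hence weakly closed, subspace. So the
limit is a path, and $\psi^J_t\to\psi_t$ weakly for every $t$. It is a
solution satisfying \eqref{flux}, with $\psi_0=a$ in the forward problem and
$\psi_T=a$ in the backward one. Theorem 1 gives uniqueness, isometry and
continuity. For unitary $S$ the backward solution shows that $U^T$ is onto,
and $T$ can be replaced by any $t\le T$.
\end{proof}

By uniqueness the whole sequence of forward approximations converges. These
approximations do not involve the weights, so neither does $U^t$. The solution
with another isometric or unitary initial operator is obtained by multiplying
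$U^t$ by that operator on the right.

\begin{corollary}
Let $S$ commute with $N$, let $S^*RS\le R+\theta$ with $\theta<1$, and let
\[
\|L\|+\|[N,L]\|\in L^2,\qquad\|H\|\in L^1 .
\]
Then the conclusions of Theorem 2 hold. The condition on $L$ is satisfied if
$L(t):\G(\xi)\to\G(\xi)\otimes\mathcal E$ has square integrable norm for one
$\xi<1$ and one $\xi>1$, where $\G(\xi)$ is the Fock scale with norms
$\|\xi^{N/2}a\|$.
\end{corollary}

Indeed, take $\mu(n)=\nu(n)=n+1$ and $H_1=0$. Then $0\le Q\le I$, so the
condition on $[Q,L]$ is automatic. Under the last assumption the three lines
theorem bounds $e^{zN}Le^{-zN}$ in a strip around the imaginary axis, and
Cauchy's inequality bounds its derivative $[N,L]$ at $z=0$. This covers the
pseudoisometric generators of [2, Corollary 3], for which $[N,L]=L$.

\begin{corollary}
Let $S$ be as in Corollary 1. Let $L$ be a finite sum of terms
$B(t)\otimes X(t)$, where $B(t):\mathcal H\to\mathcal H\otimes\mathcal E$,
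$\|B\|\in L^2$, and $X(t)$ is an annihilation, creation or Weyl operator
$A(f_t)$, $A^*(f_t)$ or $W(f_t)$. Suppose that $\sup\|f_t\|<\infty$, with no
restriction on the supports. Let $H=H_0+I\otimes\dd\Gamma(h_t)$ with
self-adjoint $h_t$ and $\|H_0\|+\|h\|\in L^1$. Then the conclusions of
Theorem 2 hold.
\end{corollary}

Indeed, take $\mu(n)=\nu(n)=\sqrt{n+1}$. A unit step of $N$ or $R$, including
the shift of $N$ from $\G$ to $\G'$, changes $M$ and $Q$ by $O(M^{-1})$. Split
$f_t$ into its parts before and after $t$. Each resulting creation or
annihilation operator shifts $(N,R)$ by a fixed vector and has size
$O(\|f_t\|M)$. So its commutators with $M$ and $Q$ have norms $O(\|f_t\|)$.
For $W=e^Y$, $Y=A^*(f_t)-A(f_t)$, the same bounds follow from
$[M,W]=\int_0^1e^{sY}[M,Y]e^{(1-s)Y}\dd s$ and the analogous formula for $Q$.
These hold on the domain of $N$, which Weyl operators preserve. Lastly
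$\dd\Gamma(h)$ commutes with $N$, and
$[R,\dd\Gamma(h)]=\dd\Gamma([1_{[t,\infty)},h])$ gives
$\|[F,\dd\Gamma(h)]\|\le2\|h\|$.

\section{Exploding QS evolutions and exactness of the conditions}

Let now $\mathcal H=\mathcal E=\mathbb C$. Theorem 1 does not use (B) or the
relation between the weights. To disprove existence it is therefore enough to
exhibit one explicit solution which cannot be continued with constant norm.
All the generators below are pseudounitary, that is, $S$ is unitary.

\begin{theorem}
\textup{(a)} Let $\mu,\nu$ be weights with $\sup\nu/\mu=\infty$. There is a
generator $(I,L,0)$ satisfying \textup{(A)} and \textup{(B)}, with norms
bounded uniformly in $t$, for which no solution on $[0,T]$ starts from the
vacuum. The solution exists before a time $t_*\le T$, and as $t\uparrow t_*$
it tends weakly to a vector of squared norm at most $1/3$. If $\nu(n)=O(n)$,
then also $\sup\|L(t)\|<\infty$.

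\textup{(b)} For any weights, Theorem 2 fails if $\theta=1$ is allowed, even
with $L=H=0$ and $[N,S]=0$.

\textup{(c)} For $S(t)=W(1_{[t,1]})$ and $L=H=0$ there is a coherent vector
from which no solution with $v\in L^2(\G')$ starts, however small $T\in(0,1)$
is.
\end{theorem}

\begin{proof}
(a) We describe one stage of the construction. Let $e\in\G_m$ be a unit vector
supported on subsets of $[0,t_0)$, and let $0<\ve<1$, $\delta>0$. In a time
less than $\delta$ after $t_0$ we shall carry $e$ to
$\ve e+\sqrt{1-\ve^2}\,e'$. Here $e'\in\G_n$, $n>m$, is a unit vector
supported before the end of the stage.

Write $\bar\mu=\mu(n)$ and $\bar\nu=\min(\nu(n),n\mu(n))$. Since $\nu/\mu$ is
unbounded and $\mu\to\infty$, we can choose $n>\max(m,2)$ so that
$\bar\mu\ge\mu(m)$ and $6\bar\mu/(\ve\bar\nu)<\delta$. Note that
$\bar\mu\bar\nu\ge n$. Put
\[
\tau=\frac n{\bar\nu^2},\quad
\ell=\Big\lceil\frac{\bar\mu\bar\nu}{\ve n}\Big\rceil,\quad
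\sigma=\frac{\sqrt{1-\ve^2}}\ell,\quad
p=\Big\lfloor\frac n3\Big\rfloor\ge\frac n5,\quad q=n-2p\ge\frac n3 .
\]
Starting at $t_0$, take consecutive intervals
$K_0,I_1,K_1,\dots,I_\ell,K_\ell$ of length $\tau$. Their total length is at
most $3\ell\tau\le6\bar\mu/(\ve\bar\nu)<\delta$. Let $\phi_j\in\G_n$ be the
normalized indicator of the sets having $p$ points in $K_{j-1}$, $q$ in $I_j$
and $p$ in $K_j$. These vectors are orthonormal. On $K_0$ and $K_\ell$ we put
$L=0$ and keep $\psi$ constant.

On $I_j$ we transfer amplitude from $e$ to $\phi_j$. Let
$B_t(\ka)=|\ka\cap I_j\cap[0,t)|$ and
\[
\chi_t=\sigma(j-1+B_t/q)\phi_j,\qquad
c_t=(1-\|\chi_t\|^2)^{1/2}\ge\ve,\qquad\psi_t=c_te+\chi_t .
\]
This is a path with $k=c'e$ and $w-v=b:=(\sigma/q)\dot\phi_j(t)$, where
$\|\dot\phi_j(t)\|^2=q/\tau$. The vector $e$ contributes nothing to $v$ or
$w$. Define $L(t)=c_t^{-1}|b\rangle\langle e|$, so that $L\psi=w-v$. All the
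functions $v,w,b$ are real, and \eqref{ito} for $\chi$ gives
\[
\langle b|y\rangle=\tfrac12(\|w\|^2-\|v\|^2)
=\tfrac12\frac{\dd}{\dd t}\|\chi\|^2=-cc' .
\]
Hence $-L^*y=k$, and \eqref{eq} holds. Moreover
\[
\|L\|\le\frac1{\ve\ell\sqrt{q\tau}}\le\frac{\sqrt3}{\bar\mu},\qquad
\|[M,L]\|=(\mu(n)-\mu(m))\|L\|\le\sqrt3 .
\]
Since $Qe=0$, we also have $\|[Q,L]\|\le(n/\bar\nu)\|L\|\le\sqrt3$.

On $K_j$, $1\le j<\ell$, we rotate $\phi_j$ into $\phi_{j+1}$. Let $\beta_t$
increase linearly from $0$ to $\pi/2$, keep $c$ constant, and put
\[
\eta_t=\cos\beta_t\,\phi_j+\sin\beta_t\,\phi_{j+1},\qquad
z_t=\eta_t(\cdot\sqcup t),\qquad\psi_t=ce+\sigma j\,\eta_t .
\]
The vectors $\dot\phi_j(t)$ and $\dot\phi_{j+1}(t)$ are orthogonal with squared
norm $p/\tau$, so $\|z\|^2=p/\tau$. Here $v=w=\sigma jz$ and
$k=\sigma j\eta'$, where $\eta'=\dd\eta/\dd t$. Define
$L(t)=-(\tau/p)|z\rangle\langle\eta'|$. Then $L\psi=0$ and $-L^*v=k$, so
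\eqref{eq} holds again. This $L$ maps $\G_n$ to $\G'_n$, and
\[
\|L\|=\frac\pi{2\sqrt{p\tau}}\le\frac{4\bar\nu}n,\qquad[M,L]=0,\qquad
\|M^{-1}L\|\le4,\qquad\|[Q,L]\|\le8 .
\]
The pieces agree at the endpoints, and the stage ends with $e'=\phi_\ell$.

Start with the vacuum $e_0$ and perform consecutive stages $e_{i-1}\to e_i$
with $\ve_i=2^{-i}$, $\delta_i=2^{-i}T$, $i\ge1$. They accumulate at some
$t_*\le T$, after which we put $L=0$. The multiples of $e_0,e_1,\dots$ left
behind stay constant, because they are supported in the past and lie in
sectors on which later operators $L(t)$ vanish. They are orthogonal, and their
sum is the weak limit of $\psi_t$ at $t_*$. Its squared norm is at most
$\sum\ve_i^2=1/3$. By Theorem 1 a solution on $[0,T]$ would coincide with
$\psi$ before $t_*$ and would be continuous of norm one, which is impossible.

(b) Take $T=1$. For $t<1$ define a two-particle vector, on sets $\{x<x'\}$, by
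\[
\psi_t(\{x,x'\})=1(t\le x<1<x'<2)+\frac{1(x<t\le x'<1)}{1-x}.
\]
It is a path of norm one with $k=0$ and
\[
v_t(x)=1(1<x<2)+\frac{1(x<t)}{1-x},\qquad w_t(x)=\frac{1(t<x<1)}{1-t}.
\]
These two vectors are orthogonal, and both have squared norm $(1-t)^{-1}$. Let
$S(t)$ exchange them and be the identity on their orthogonal complement. Then
$\psi$ solves the equation before time $1$. The unitary $S$ commutes with $N$
and differs from $I$ only in $\G'_2$, where $0\le R\le1$. Thus $S^*RS\le R+1$.
But $\psi_t\to0$ weakly as $t\uparrow1$, so by Theorem 1 there is no solution
on $[0,1]$ with this initial value.

(c) Let $\ka\subset[0,1]$ have $m$ points $s_1<\dots<s_m$ before $t$ and $n$
points in $[t,1]$. With $s_0=0$ and $s_{m+1}=1$ put
\[
\psi_t(\ka)=m!\,(m+1)^n
\exp\Big\{-\frac12\sum_{i=0}^m(i+1)^2(s_{i+1}-s_i)\Big\},
\]
and put $\psi_t(\ka)=0$ for other $\ka$. This is a path with $k=0$, and
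$\psi_0$ is a normalized coherent vector. For a fixed past, $v_t=(m+1)\psi_t$
is a multiple of the normalized coherent vector of amplitude $m+1$ on $[t,1]$,
and $w_t$ is the same multiple of the one of amplitude $m+2$. Hence
$\Pi_jw=S\Pi_jv$, where $\Pi_j=1(m\le j)$. This projection commutes with $S$.

Integrating out the future, we see that $\|\psi_t\|^2$ is the probability that
the birth process with rates $(m+1)^2$ has made finitely many jumps by time
$t$. In particular $\Pi_jv\in L^2(\G')$. The probability is less than one for
every $t>0$, because the independent holding times have summable means and
each can be arbitrarily small.

Suppose that $\tilde\psi$ is a solution with $\tilde\psi_0=\psi_0$ and
$\tilde v\in L^2(\G')$. Formula \eqref{ito} with $g=1$ gives
$\|\tilde\psi_t\|=1$. With $g=1(N-R\le j)$ it gives
\[
\|\Pi_j(\tilde\psi_t-\psi_t)\|^2=\int_0^t
\big(\|\Pi_{j-1}(\tilde v-v)\|^2-\|\Pi_j(\tilde v-v)\|^2\big)\dd s\le0
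\]
for every $j$. Thus $\tilde\psi=\psi$, a contradiction.
\end{proof}

The Weyl operators in (c) have relatively bounded product kernels. A solution
with kernels relatively bounded uniformly in $t$ would, by the estimate (2.4)
of [2], have $v\in L^2(\G')$ on coherent vectors. So the existence of a
solution in the kernel class is a real restriction in [2, Theorem 3].

\begin{corollary}
Let $\mu_0$ be any nonnegative sequence. A unitary evolution exists for every
generator $(I,L,0)$ with $\sup_t(\|L\|+\|[\mu_0(N),L]\|)<\infty$ if and only
if $\liminf\mu_0(n)/n>0$.
\end{corollary}

Indeed, take $\nu(n)=n+1$. If the lower limit is positive, then $\mu=\mu_0+C$
is a weight for large $C$, and Theorem 2 applies. If it is zero, apply (a)
with $\mu(n)=\mu_0(n)+\sqrt{n+1}$. The commutator $[\mu_0(N),L]$ vanishes on
$K_j$ and has norm at most $\mu(n)\|L\|\le\sqrt3$ on $I_j$. No other growth
condition on paths can restore isometry. Up to any time $t<t_*$ only finitely
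many sectors are coupled, so every path solving \eqref{eq} from the vacuum is
the one constructed.

\section{Non-Markovian adapted evolution and its unitarity}

Let the generator now be adapted, that is, act as the identity on the factor
of $\mathcal F$ over $[t,\infty)$. Then it commutes with $R_t$. Throughout
this section $S$ is unitary and commutes with $N$, $\|L\|\in L^2$ and
$\|H\|\in L^1$.

The familiar isometric solution exists in this case without further
conditions, and we recover it as follows. By Corollary 1 the generator
$(S,L_J,H_J)$ has a unitary evolution $U_J^t$, which commutes with $P_J$. For
its solution starting from $P_Ja$, formula \eqref{bal} with $g=R$ gives
$\int\|v\|^2\dd t\le\|N^{1/2}a\|^2$. If the right side is finite, the weak
limit in the proof of Theorem 2 is a solution with $v\in L^2(\G')$. By
\eqref{bal} with $g=1$ and polarization, such solutions preserve scalar
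products, and so are unique. They define strongly continuous isometries $U^t$,
and $U_J^t\to U^t$ weakly. The remaining question is whether $U^t$ is onto.

\begin{theorem}
Let $\mu$ be any positive nondecreasing concave sequence, $M=\mu(N)$ and
$\Delta(n)=\mu(n+1)-\mu(n)$. If $\sum\Delta(n)^2=\infty$, then the conditions
$\|[M,L]\|\in L^2$, $\|[M,H]\|\in L^1$ imply that every $U^t$ is unitary. If
$\sum\Delta(n)^2<\infty$, there is an adapted generator $(I,L,0)$ with
$\sup_t(\|L\|+\|[M,L]\|)<\infty$ such that $U^t$ is not unitary for any $t>0$.
\end{theorem}

\begin{proof}
Suppose that the series diverges. Then $\Delta$ is positive and nonincreasing.
Let $b$ be supported in finitely many sectors, and for large $J$ let $\psi^J$
be the solution for $(S,L_J,H_J)$ with $\psi^J_T=b$. Take
$g=\Delta(R)(M-\mu(R))\ge0$. In $\G'$ we have $N\ge R+1$, so
\[
g-g^+=\Delta(R)^2+(\Delta(R)-\Delta(R+1))(M-\mu(R+1))\ge\Delta(R)^2 .
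\]
Also $[g,S]=0$, $[g,L]=\Delta(R)[M,L]$ and $[g,H]=\Delta(R)[M,H]$. Therefore
\eqref{bal} gives
\[
\int_0^T\|\Delta(R)v^J\|^2\dd t\le C_b
+2\|b\|\int_0^T\|[M,L]\|\,\|\Delta(R)y^J\|\dd t,
\]
with $C_b$ independent of $J$. Since
$\|\Delta(R)y^J\|\le\|\Delta(R)v^J\|+\frac12\Delta(0)\|L\|\|b\|$, the functions
$\Delta(R)v^J$ are bounded in $L^2$.

Put $E_j=1(R_t\le j)$. This projection commutes with the generator and its
truncations, $E_j\ge P_j$, and $E_jv^J$ is bounded in $L^2$ for each $j$.
Passing to a weak limit as in Theorem 2, we obtain a path with $\psi_T=b$,
$\psi_0=U^{T*}b$ and $\Delta(R)v\in L^2$, whose projection by each $E_j$
satisfies \eqref{eq}. Formula \eqref{bal} with $g=E_j$ converges absolutely
and reads
\[
\|E_j(T)b\|^2-\|E_j(0)\psi_0\|^2=\int_0^T\|1(R_t=j)v_t\|^2\dd t=:\Phi_j .
\]
Thus $\Phi_j\to\|b\|^2-\|U^{T*}b\|^2$. But $\sum\Delta(j)^2\Phi_j<\infty$ and
$\sum\Delta(j)^2=\infty$, so the limit is zero. Hence $U^{T*}$ is isometric,
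and the same argument applies to each $t\le T$.

Suppose now that the series converges, and take
$\mathcal H=\mathcal E=\mathbb C$. Hardy's inequality gives
$\sum\mu(n)^2/n^2<\infty$, so the numbers $\tau_j=2^{-j}\mu(2^j)^2$ are
summable. Put $t_j=\sum_{i\ge j}\tau_i$ and $I_j=[t_{j+1},t_j)$ for
$j\ge j_0\ge1$, where $t_{j_0}\le T$. Let $\phi_j$ be the normalized coherent
vector over $I_j$ of constant amplitude $\alpha_j=(2^j/\tau_j)^{1/2}$. Its
particle number is Poisson with mean $2^j$.

For $t\in I_j$ let the unit vector $\eta_t$ in the Fock space over $I_{j+1}$
move with constant speed along the shorter great circle arc from $\phi_{j+1}$
to the vacuum. Define
\[
\psi_t=\eta_t\otimes\phi_j\otimes\dots\otimes\phi_{j_0},\qquad
L(t)=-\alpha_j^{-1}|\eta_t\rangle\langle\eta'_t|\otimes I,
\]
with the vacuum in the remaining factors of $\psi_t$. After $t_{j_0}$ let
$L=0$ and keep $\psi$ constant. The operator $L$ is adapted. On $I_j$ we have
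$v=w=\alpha_j\psi$, $L\psi=0$ and $-L^*v=\psi'$. So $\psi$ is a solution with
square integrable $v$ on every $[s,T]$, $s>0$. Moreover
\[
\|L(t)\|\le\frac\pi{2\tau_j\alpha_j}=\frac\pi{2\mu(2^j)}\qquad(t\in I_j).
\]

Let $N_1$ and $N_2$ count the points of $\ka$ inside and outside $I_{j+1}$.
Then $L$ commutes with $N_2$, and by concavity, in both $\G$ and $\G'$,
\[
0\le M-\mu(N_2)\le\mu(N_1+1)\le\mu(2^j)\big(1+2^{-j}(N_1+1)\big).
\]
The scalar product of $\phi_{j+1}$ with the vacuum is less than $1/2$. Hence
$\eta$ and $\eta'/\|\eta'\|$ are combinations of these two vectors with
coefficients of modulus at most $2$. As $\|N_1\phi_{j+1}\|\le2^{j+2}$, it
follows that $\|[M,L]\|\le C\mu(2^j)\|L\|\le C\pi/2$ with an absolute
constant $C$.

Finally $\psi_s\to0$ weakly as $s\downarrow0$, since $\|P_J\phi_j\|\to0$ for
every $J$. For $a$ supported in finitely many sectors and $0<s<t$ we have
\[
\langle\psi_t|U^ta\rangle=\langle\psi_s|U^sa\rangle\longrightarrow0
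\qquad(s\downarrow0).
\]
Thus the unit vector $\psi_t$ is orthogonal to the range of $U^t$.
\end{proof}

\begin{corollary}
Let $0<\alpha\le1$, $S=I$ and $H=0$. Uniform boundedness of $L$ and
$[N^\alpha,L]$ guarantees a unitary evolution for all adapted $L$ exactly when
$\alpha\ge1/2$, and for all $L$ exactly when $\alpha=1$.
\end{corollary}

Indeed, for $\mu(n)=1+n^\alpha$ the series in Theorem 4 behaves like
$\sum n^{2\alpha-2}$, and the second assertion is Corollary 3.

\section{References}

\begin{enumerate}
\item Hudson R.L., Parthasarathy K.R., \textit{Quantum It\^o's formula and
stochastic evolutions}, Comm. Math. Phys. \textbf{93} (1984), 301--323.

\item Belavkin V.P., \textit{A nonadapted stochastic calculus and non
stationary evolution in Fock scale}, in: Quantum Probability and Related
Topics VI, World Scientific, 1991, 137--179; arXiv:math/0512509.

\item Belavkin V.P., \textit{A quantum nonadapted It\^o formula and stochastic
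analysis in Fock scale}, J. Funct. Anal. \textbf{102} (1991), 414--447.

\item Belavkin V.P., \textit{Chaotic states and stochastic integration in
quantum systems}, Russian Math. Surveys \textbf{47}:1 (1992), 53--116.

\item Belavkin V.P., Brown M.F., \textit{Multiple Q-adapted integrals and
It\^o formula of noncommutative stochastic calculus in Fock space},
arXiv:1112.0159.

\item Lindsay J.M., \textit{Quantum and non-causal stochastic calculus},
Probab. Theory Related Fields \textbf{97} (1993), 65--80.

\item Attal S., Lindsay J.M., \textit{Quantum stochastic calculus with maximal
operator domains}, Ann. Probab. \textbf{32} (2004), 488--529.

\item Chung D.M., Ji U.C., Obata N., \textit{Quantum stochastic analysis via
white noise operators in weighted Fock space}, Rev. Math. Phys. \textbf{14}
(2002), 241--272.

\item Fagnola F., Wills S.J., \textit{Solving quantum stochastic differential
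equations with unbounded coefficients}, J. Funct. Anal. \textbf{198} (2003),
279--310.

\item Nualart D., Pardoux E., \textit{Stochastic calculus with anticipating
integrands}, Probab. Theory Related Fields \textbf{78} (1988), 535--581.

\item Chebotarev A.M., \textit{Quantum stochastic differential equation is
unitary equivalent to a symmetric boundary value problem in Fock space},
arXiv:quant-ph/9702061.

\item Gregoratti M., \textit{The Hamiltonian operator associated with some
quantum stochastic evolutions}, Comm. Math. Phys. \textbf{222} (2001),
181--200.

\item DiPerna R.J., Lions P.-L., \textit{Ordinary differential equations,
transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989),
511--547.

\item Kato T., \textit{Smooth operators and commutators}, Studia Math.
\textbf{31} (1968), 535--546.

\item Tsirelson B.S., \textit{An example of a stochastic differential equation
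having no strong solution}, Theory Probab. Appl. \textbf{20} (1975), 416--418.

\item Belton A.C.R., \textit{A matrix formulation of quantum stochastic
calculus}, D.Phil. thesis, University of Oxford, 1998.
\end{enumerate}

\end{document}
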